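\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Asymptotic equivalence for regression with random design\\
by completing a square}
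\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Rei\ss, Gaussian regression with uniform random design
on $[0,1]^d$ is asymptotically equivalent to white noise over periodic
Sobolev balls of regularity $s>d/2$. We give a short proof of this
theorem and of its bound on the Le Cam distance, with explicit
constants. The proof rests on one matrix identity and on the variance
of a sample mean. It also applies to non-periodic classes, non-uniform
designs and spheres.
\end{abstract}

{\small\noindent{\it Key words and Phrases:} Le Cam distance, random
design, Gaussian white noise, linear normal experiment, empirical Gram
matrix.}

\section{Introduction}

Observing a smooth function with errors at $n$ well-spread points should
be about as informative as observing it everywhere in white noise of
level $n^{-1/2}$. \citet{BL} turned this principle into a theorem about
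the Le Cam distance in dimension one, and \citet{Carter} and
\citet{Reiss} treated grids in higher dimensions. Random design is
harder, because the information matrix then fluctuates around that of
the white noise model. \citet{BCLZ} solved the univariate problem with
the Haar basis. The main result of \citet[Section 4.2]{Reiss} covers
every dimension $d$ and all periodic Sobolev classes of regularity
$s>d/2$.

Rei\ss\ orthonormalises the first $n$ Fourier functions in the empirical
scalar product. Controlling the resulting random basis takes an
invertibility theorem of \citet{BG}, a symmetry argument carried
inductively through the Gram--Schmidt procedure, and a deviation bound
for empirical norms. The last of these is derived from a sampling
inequality and a multinomial tail estimate. \citet{Kroll} follows the
same plan on spheres, with additional tools from representation theory.
For additive models, \citet{JMR} use sample splitting and pilot
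estimators instead. Their conditions for this step require H\"older
regularity above $(1+\sqrt5)/4$ for the univariate components, so they
do not reach the threshold $1/2$.

We prove Rei\ss's random design theorem, including its rate, without any
of these devices. Two of his ideas are kept: a separate treatment of low
frequencies, which goes back to \citet{BCLZ}, and a triangular structure
at high frequencies. The new step is to replace the exact triangular
factor of the empirical Gram matrix by its linearisation. The error of
this replacement is itself the information matrix of an almost
uninformative Gaussian experiment, which can be simulated by pure noise.
Thus no remainder has to be analysed, and the design enters only through
the variances of sample means.

Section \ref{SecLinear} contains a deterministic comparison of Gaussian
linear experiments, and Section \ref{SecRandom} deduces the theorem from
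it. Together they use nothing beyond Pinsker's inequality and basic
properties of Gaussian laws and Fourier series. Section \ref{SecGeneral},
which is not needed for the main result, carries the argument over to
general approximation spaces.

\section{Gaussian linear experiments}\label{SecLinear}

\subsection{General theory}

We write $\abs{\cdot}$ for the Euclidean norm, $\norm{\cdot}_{HS}$ for
the Hilbert--Schmidt norm, $I$ for identity matrices, and
$\norm{P-Q}_{TV}=\sup_C\abs{P(C)-Q(C)}$. Since we shall average over the
design before maximising over the parameter, we keep track of errors
separately for each parameter value.

\begin{definition}
Let $\mathbb P=(P_\theta)_{\theta\in\Theta}$ and
$\mathbb Q=(Q_\theta)_{\theta\in\Theta}$ be experiments and let
$\delta:\Theta\to[0,\infty]$. We write $\mathbb P\sim_\delta\mathbb Q$ if
there are Markov kernels $M,M'$, not depending on $\theta$, such that
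\[
\norm{MP_\theta-Q_\theta}_{TV}\le\delta(\theta),\qquad
\norm{M'Q_\theta-P_\theta}_{TV}\le\delta(\theta)
\qquad\text{for all }\theta\in\Theta.
\]
\end{definition}

Markov kernels contract the total variation distance, so the errors
$\delta$ add up along a chain of such relations. If
$\mathbb P\sim_\delta\mathbb Q$, the Le Cam distance \citep{LY} satisfies
$\Delta_\Theta(\mathbb P,\mathbb Q)\le\sup_\Theta\delta$.

Fix a noise level $\tau>0$. For a real matrix $A$ with $p$ columns, let
\[
\HH(A):=\big(\cN(A\theta,\tau^2I)\big)_{\theta\in\R^p}.
\]
The following three facts are standard. The first is a special case of
the theorem of \citet{HT}.

\begin{lemma}\label{LemGauss}\leavevmode
\begin{enumerate}
\item[(a)] If $A^\top A=B^\top B$, then $\HH(A)\sim_0\HH(B)$.
\item[(b)] If $A$ and $B$ have the same size, then
$\HH(A)\sim_\delta\HH(B)$ with
$\delta(\theta)=\abs{(A-B)\theta}/(2\tau)$.
\item[(c)] If $K$ is symmetric, $\norm{K}_{HS}\le\frac12$ and
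$D=(I+K)^{1/2}$, then $\HH(D)\sim_\delta\HH(I)$ with
$\delta=\frac12\norm{K}_{HS}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $U=BA^+$, where $A^+$ is the Moore--Penrose inverse. As $A$ and
$B$ have the same null space, $UA=B$. Moreover
$U^\top U=(AA^+)^\top AA^+$ is an orthogonal projection, so
$I-UU^\top$ is positive semi-definite. The kernel
$y\mapsto\cN(Uy,\tau^2(I-UU^\top))$ maps $\cN(A\theta,\tau^2I)$ to
$\cN(B\theta,\tau^2I)$. For the other direction exchange $A$ and $B$.

(b) Use identity kernels. Pinsker's inequality
$\norm{P-Q}_{TV}^2\le\frac12\mathrm{KL}(P\|Q)$ gives
\begin{equation}\label{EqShift}
\norm{\cN(a,\tau^2I)-\cN(b,\tau^2I)}_{TV}\le\abs{a-b}/(2\tau),
\end{equation}
because the divergence equals $\abs{a-b}^2/(2\tau^2)$. This also holds
for Gaussian sequences with means $a,b\in\ell^2$.

(c) The bijection $y\mapsto D^{-1}y$ transforms
$\cN(D\theta,\tau^2I)$ into $\cN(\theta,\tau^2(I+K)^{-1})$. The
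eigenvalues $\lambda_j$ of $K$ lie in $[-\frac12,\frac12]$, so
\[
\mathrm{KL}\big(\cN(\theta,\tau^2I)\,\big\|\,
\cN(\theta,\tau^2(I+K)^{-1})\big)
=\tfrac12\sum_j\big(\lambda_j-\log(1+\lambda_j)\big)
\le\tfrac12\norm{K}_{HS}^2.
\]
Apply Pinsker's inequality again.
\end{proof}

\subsection{Completing the square}

\begin{theorem}\label{ThmSquare}
Let $A$ be an $n\times p$ matrix. Suppose that
\begin{equation}\label{EqSplit}
A^\top A=I+K+L+L^\top
\end{equation}
with $p\times p$ matrices $K=K^\top$ and $L$. Then
$\HH(A)\sim_\delta\HH(I)$ with
\[
\delta(\theta)=2\norm{K}_{HS}+\sqrt2\,\tau^{-1}\abs{L\theta},
\]
and the kernels can be chosen to depend measurably on $(A,K,L)$.
\end{theorem}

\begin{remark}
The bound involves $L\theta$, but neither $L^\top\theta$ nor any norm of
$L$. This asymmetry will let us exploit the decay of the coordinates of
$\theta$. No assumption is made on the rank of $A$.
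\end{remark}

\begin{proof}
If $\norm{K}_{HS}>\frac12$, then $\delta>1$ and any fixed kernels will
do. Otherwise put $D=(I+K)^{1/2}$ and $N=D^{-1}L$. Since
$I+K\ge\frac12I$, we have $\abs{N\theta}\le\sqrt2\abs{L\theta}$. By
\eqref{EqSplit},
\begin{equation}\label{EqSquare}
A^\top A+N^\top N=D^2+L+L^\top+N^\top N=(D+N)^\top(D+N).
\end{equation}
Write $\binom{A}{N}$ for the matrix with $A$ stacked above $N$; its Gram
matrix is the left-hand side of \eqref{EqSquare}. With
$\eta(\theta)=\abs{N\theta}/(2\tau)$ and $\kappa=\frac12\norm{K}_{HS}$,
parts (a), (b), (a), (b), (c) of Lemma \ref{LemGauss} give in turn
\begin{equation}\label{EqChain}
\HH(A)\;\sim_0\;\HH\binom{A}{0}\;\sim_\eta\;\HH\binom{A}{N}
\;\sim_0\;\HH(D+N)\;\sim_\eta\;\HH(D)\;\sim_\kappa\;\HH(I).
\end{equation}
The total error is $2\eta+\kappa\le\delta$. All kernels are built from
matrix sums, products, square roots and Moore--Penrose inverses, and
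these are Borel maps.
\end{proof}

\section{Random design}\label{SecRandom}

\subsection{The general idea}

\begin{definition}
Let $\sigma>0$ and let the unknown real function $f$ range over a class
$\cF\subset L^2([0,1]^d)$. In the regression experiment $\EE^d_{n,r}$ one
observes $(X_i,Y_i)_{1\le i\le n}$, where
\[
Y_i=f(X_i)+\sigma\varepsilon_i,
\]
the $X_i$ are uniform on $[0,1]^d$, the $\varepsilon_i$ are standard
normal, and all these variables are independent. In the white noise
experiment $\GG^d_n$ one observes
\[
dY(x)=f(x)\,dx+\sigma n^{-1/2}\,dB(x),\qquad x\in[0,1]^d.
\]
\end{definition}

The periodic Sobolev class is
\[
\cF^d_{S,per}(s,R):=\Big\{f\in L^2([0,1]^d)\ \Big|\
\sum_{\ell\in\Z^d}\abs{\ell}_\infty^{2s}\abs{\hat f(\ell)}^2\le R^2\Big\},
\qquad
\hat f(\ell)=\int f(x)e^{-2\pi i\scapro{\ell}{x}}\,dx.
\]

Expand $f$ in a bounded orthonormal basis, with coefficients $\theta_k$.
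After truncation, white noise is $\HH(I)$ with $\tau=\sigma/\sqrt n$.
Given the design, regression is $\HH(A)$, where $W=A^\top A-I$ has
centred entries of order $n^{-1/2}$. Let $L$ be the upper triangular part
of $W$ with halved diagonal, so that $W=L+L^\top$. Then $I+L$ is the
usual first-order approximation of the Cholesky factor of $I+W$. The
$k$th column of $L$ has at most $k$ non-zero entries, which leads to
\[
nE\abs{L\theta}^2\lesssim\sum_k k\,\theta_k^2.
\]
The series on the right corresponds to Sobolev regularity $d/2$. For
$s>d/2$ its tail is uniformly small, although the full sum is not. We
therefore move the upper left $n_0\times n_0$ block of $W$ into the
matrix $K$ of Theorem \ref{ThmSquare}, at a cost of order $n_0/\sqrt n$.

\subsection{The main result}

The following is the theorem of \citet[Section 4.2]{Reiss}, with the
constants made explicit.

\begin{theorem}\label{ThmMain}
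Let $d\ge1$, $s>d/2$ and $R,\sigma>0$. For all integers $n,n_0\ge1$,
\[
\Delta_{\cF^d_{S,per}(s,R)}(\EE^d_{n,r},\GG^d_n)
\le 3\,n^{-1/2}n_0+3^{s+1}\sigma^{-1}R\,n_0^{1/2-s/d}.
\]
Letting $n_0\to\infty$ with $n_0=o(n^{1/2})$ shows that $\EE^d_{n,r}$ and
$\GG^d_n$ are asymptotically equivalent.
\end{theorem}

\begin{remark}
For fixed $R$ and $\sigma$, taking $n_0$ of order $n^{d/(2s+d)}$ gives
the rate $n^{(d-2s)/(2d+4s)}$. The proof uses the class only through the
quantity $\rho(f)$ in \eqref{EqRho}. It therefore also gives asymptotic
equivalence on compact subsets of the periodic Sobolev space of the
critical regularity $d/2$.
\end{remark}

\begin{proof}
We may assume $n_0\le n$, as the bound exceeds one otherwise. Let
$(\varphi_k)_{k\ge1}$ be the real Fourier basis of Lemma \ref{LemBasis}
below. Put $\theta_k=\scapro{f}{\varphi_k}_{L^2}$,
$\theta=(\theta_1,\ldots,\theta_n)$,
$f_n=\sum_{k\le n}\theta_k\varphi_k$ and $\tau=\sigma/\sqrt n$. By that
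lemma and $s>d/2$,
\begin{equation}\label{EqRho}
\rho(f)^2:=\sum_{k>n_0}k\,\theta_k^2\le 9^sR^2\,n_0^{1-2s/d}.
\end{equation}
Note also that $n\norm{f-f_n}_{L^2}^2\le\rho(f)^2$. All experiments below
are indexed by $f$.

\medskip\noindent{\bf Truncation.}
Let $\EE'$ be the regression experiment with $f_n$ in place of $f$. By
\eqref{EqShift}, applied given the design, the laws of the data in
$\EE^d_{n,r}$ and $\EE'$ differ in total variation by at most
\[
\frac1{2\sigma}E\Big[\Big(\sum_{i=1}^n(f-f_n)^2(X_i)\Big)^{1/2}\Big]
\le\frac{\sqrt n}{2\sigma}\norm{f-f_n}_{L^2}\le\frac{\rho(f)}{2\sigma}.
\]
The experiment $\GG^d_n$ amounts to observing independent
$\cN(\theta_k,\tau^2)$ variables, $k\ge1$. Setting the means with $k>n$
to zero costs at most $\rho(f)/(2\sigma)$, again by \eqref{EqShift}.
These coordinates are then pure noise and can be dropped or regenerated.
Hence
\begin{equation}\label{EqTrunc}
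\EE^d_{n,r}\sim_{\rho/(2\sigma)}\EE',\qquad
\HH(I)\sim_{\rho/(2\sigma)}\GG^d_n.
\end{equation}

\medskip\noindent{\bf Splitting the Gram matrix.}
Given $X=(X_1,\ldots,X_n)$, the vector $n^{-1/2}Y$ in $\EE'$ has law
$\cN(A\theta,\tau^2I)$, where
$A=n^{-1/2}(\varphi_k(X_i))_{1\le i,k\le n}$. Set $W=A^\top A-I$ and
\begin{equation}\label{EqKL}
K_{jk}=\mathbf 1_{\{j,k\le n_0\}}W_{jk},\qquad
L_{jk}=w_{jk}W_{jk},\qquad
w_{jk}=\begin{cases}
1,&k>n_0,\ j<k,\\
1/2,&k>n_0,\ j=k,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Since $w_{jk}+w_{kj}=1-\mathbf 1_{\{j,k\le n_0\}}$, the decomposition
\eqref{EqSplit} holds. Theorem \ref{ThmSquare} provides kernels $M_X$
from $\HH(A)$ to $\HH(I)$ and $M_X'$ in the opposite direction, with
error
\[
\delta_X(\theta)=2\norm{K}_{HS}+\sqrt2\,\tau^{-1}\abs{L\theta}.
\]

\medskip\noindent{\bf Averaging over the design.}
To pass from $\EE'$ to $\HH(I)$, apply $M_X$ to $n^{-1/2}Y$ and discard
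$X$. To go back, draw an independent uniform design $X$, apply $M_X'$,
multiply by $\sqrt n$, and report the result together with $X$.
Conditioning on $X$ shows that the error in either direction is at most
$E[\delta_X(\theta)]$. By Jensen's inequality and Proposition
\ref{PropVar} below,
\[
E[\delta_X(\theta)]\le
2\Big(\frac{2n_0^2}{n}\Big)^{1/2}
+\frac{\sqrt{2n}}{\sigma}\Big(\frac{2\rho(f)^2}{n}\Big)^{1/2}
\le\frac{3n_0}{\sqrt n}+\frac{2\rho(f)}{\sigma}.
\]
Together with \eqref{EqTrunc} this gives $\EE^d_{n,r}\sim_\delta\GG^d_n$
with $\delta(f)=3n_0/\sqrt n+3\rho(f)/\sigma$. Now insert \eqref{EqRho}.
\end{proof}

\begin{remark}
The transitions are explicit. If $\norm{K}_{HS}\le\frac12$, then $D+N$ is
block triangular and invertible, because $1+W_{kk}/2\ge\frac12$. The
first $n$ coefficients of the synthetic white noise observation are then
\[
D^{-1}\big((D+N)^\top\big)^{-1}
\big(n^{-1/2}A^\top Y+\tau N^\top\xi\big),
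\]
with an independent $\xi\sim\cN(0,I)$. The randomisation $\xi$ is the
price paid for avoiding the exact orthonormalisation.
\end{remark}

\subsection{Technical results}

Two elementary computations complete the proof.

\begin{lemma}\label{LemBasis}
There is a real orthonormal basis $(\varphi_k)_{k\ge1}$ of
$L^2([0,1]^d)$ such that $\varphi_k^2\le2$ for all $k$ and
\[
\sum_{k\ge2}k^{2s/d}\scapro{f}{\varphi_k}_{L^2}^2\le9^sR^2
\qquad\text{for all }f\in\cF^d_{S,per}(s,R).
\]
\end{lemma}

\begin{proof}
Take the Hartley functions
$h_\ell(x)=\cos(2\pi\scapro{\ell}{x})+\sin(2\pi\scapro{\ell}{x})$,
$\ell\in\Z^d$. They satisfy $h_\ell^2\le2$ and $h_0=1$. For $\ell\ne0$
the pair $h_{\pm\ell}$ is an orthonormal basis of the span of
$e^{\pm2\pi i\scapro{\ell}{\cdot}}$. So $(h_\ell)$ is an orthonormal
basis and
$\sum_\ell\abs{\ell}_\infty^{2s}\scapro{f}{h_\ell}_{L^2}^2\le R^2$.
Enumerate $\Z^d$ as $\ell(1),\ell(2),\ldots$ with
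$\abs{\ell(k)}_\infty$ non-decreasing, and put $\varphi_k=h_{\ell(k)}$.
For $k\ge2$, counting lattice points gives
$k\le(2\abs{\ell(k)}_\infty+1)^d\le(3\abs{\ell(k)}_\infty)^d$, and the
claim follows.
\end{proof}

\begin{proposition}\label{PropVar}
The matrices in \eqref{EqKL} satisfy, for every fixed $\theta\in\R^n$,
\[
E\norm{K}_{HS}^2\le\frac{2n_0^2}{n},\qquad
E\abs{L\theta}^2\le\frac2n\sum_{k=n_0+1}^nk\,\theta_k^2.
\]
\end{proposition}

\begin{proof}
For a deterministic $g\in L^2$, the centred sample mean
\[
\nu_j(g):=\frac1n\sum_{i=1}^n\varphi_j(X_i)g(X_i)
-\scapro{\varphi_j}{g}_{L^2}
\]
satisfies
\begin{equation}\label{EqVar}
E[\nu_j(g)^2]\le\frac1n\int\varphi_j^2g^2\le\frac2n\norm{g}_{L^2}^2.
\end{equation}
Since $W_{jk}=\nu_j(\varphi_k)$, the first bound follows. By linearity,
$(L\theta)_j=\nu_j(\sum_kw_{jk}\theta_k\varphi_k)$. Hence
\[
E\abs{L\theta}^2\le\frac2n\sum_{k=1}^n\theta_k^2\sum_{j=1}^nw_{jk}^2.
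\]
The inner sum vanishes for $k\le n_0$ and is at most $k$ otherwise.
\end{proof}

\section{General approximation spaces}\label{SecGeneral}

\subsection{General theory}

The Fourier basis was used only through its boundedness. If the
triangular splitting is done in blocks, a bound on sums of squared basis
functions is enough.

Let $\mu$ be a known probability measure with $L^2(\mu)$ separable, and
let $\norm{\cdot}$ be the norm of $L^2(\mu)$. Write $\EE_n^\mu$ for the
regression experiment with i.i.d.\ design points of law $\mu$, and
$\GG_n^\mu$ for the observation of $f$ in white noise of level
$\sigma/\sqrt n$ on $L^2(\mu)$.

\begin{theorem}\label{ThmGeneral}
Let $S_0\subset S_1\subset\cdots$ be finite-dimensional spaces of
measurable functions, and let $0<m_0\le m_1\le\cdots$ tend to infinity.
Assume that $\sup_xg(x)^2\le m_b\norm{g}^2<\infty$ for all $g\in S_b$,
and let $P_b$ be the orthogonal projection onto $S_b$. Then for every
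class $\cF\subset L^2(\mu)$,
\[
\Delta_\cF(\EE_n^\mu,\GG_n^\mu)\le\frac{2m_0}{\sqrt n}
+\frac3\sigma\sup_{f\in\cF}\rho(f),\qquad\text{where now}\quad
\rho(f)^2:=\sum_{b\ge0}m_{b+1}\norm{f-P_bf}^2.
\]
\end{theorem}

\begin{proof}
Choose $J$ with $m_{J+1}\ge n$, so that $n\norm{f-P_Jf}^2\le\rho(f)^2$.
As in \eqref{EqTrunc}, replacing $f$ by $P_Jf$ in both experiments costs
at most $\rho(f)/\sigma$ in total. Take an orthonormal basis
$(\varphi_k)$ of $S_J$ with levels $b(k)\in\{0,\ldots,J\}$ such that the
$\varphi_k$ with $b(k)\le b$ span $S_b$. Applying the assumption to
$g=\sum_{b(j)\le b}\varphi_j(x)\varphi_j$ shows that
\begin{equation}\label{EqChristoffel}
\sum_{b(j)\le b}\varphi_j(x)^2\le m_b\qquad\text{for all }x.
\end{equation}

Define $A,W,\theta,\nu_j$ as before with this basis. Let $K$ retain the
entries of $W$ with $b(j)=b(k)=0$. Put $L_{jk}=W_{jk}$ if $b(j)<b(k)$,
$L_{jk}=W_{jk}/2$ if $b(j)=b(k)\ge1$, and $L_{jk}=0$ otherwise. Then
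\eqref{EqSplit} holds, and $(L\theta)_j=\nu_j(g_{b(j)})$ with
\[
g_0=(P_J-P_0)f,\qquad
g_b=(P_J-P_b)f+\tfrac12(P_b-P_{b-1})f\quad(1\le b\le J).
\]
We have $\norm{g_0}\le\norm{f-P_0f}$ and
$\norm{g_b}\le\norm{f-P_{b-1}f}$ for $b\ge1$. The first inequality in
\eqref{EqVar}, with integration against $\mu$, and \eqref{EqChristoffel}
yield
\[
nE\norm{K}_{HS}^2\le m_0^2,\qquad
nE\abs{L\theta}^2\le\sum_{b=0}^Jm_b\norm{g_b}^2\le2\rho(f)^2.
\]
Theorem \ref{ThmSquare} and averaging over the design thus contribute at
most $2m_0/\sqrt n+2\rho(f)/\sigma$.
\end{proof}

\subsection{Non-periodic classes and spheres}

\begin{corollary}\label{CorNonper}
Let $s>d/2$ and $\cF=\{f\in H^s([0,1]^d)\mid\norm{f}_{H^s}\le R\}$. Let
$\mu$ have a density $q$ on $[0,1]^d$ with $c\le q\le1/c$ for some $c>0$.
Then $\GG_n^\mu$ is equivalent to observing
$dY=f\sqrt q\,dx+\sigma n^{-1/2}dB$, and for all $n,n_0\ge1$,
\[
\Delta_\cF(\EE_n^\mu,\GG_n^\mu)\le
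C\big(n^{-1/2}n_0+\sigma^{-1}R\,n_0^{1/2-s/d}\big),
\]
where $C$ depends only on $d$, $s$ and $c$.
\end{corollary}

\begin{proof}
The first claim follows from the isometry $g\mapsto g\sqrt q$. Choose
$j\ge0$ with $2^{jd}\le n_0<2^{(j+1)d}$. Let $S_b$ consist of the
piecewise polynomials of total degree less than $s$ on the dyadic cubes
of side $h_b=2^{-j-b}$. By scaling and the equivalence of norms on
polynomials, we may take $m_b=C_1h_b^{-d}$.

The Bramble--Hilbert lemma, valid for integer and fractional $s$
\citep{DS}, states that on a cube $Q$ of side $h$ the $L^2(Q)$-distance
from $f$ to the polynomials of degree less than $s$ is at most
$C_2h^s\abs{f}_{H^s(Q)}$. Here $\abs{\cdot}_{H^s(Q)}$ is the
Sobolev--Slobodeckij seminorm and $C_2=C_2(d,s)$. Squaring and summing
over the cubes gives $\norm{f-P_bf}\le C_3Rh_b^s$. The series
$\rho(f)^2$ is thus dominated by a geometric one with sum at most
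$C_4R^22^{j(d-2s)}$, and Theorem \ref{ThmGeneral} applies.
\end{proof}

\begin{example}
Let $\mu$ be uniform on the $d$-dimensional sphere. With $j$ as above,
let $S_b$ be spanned by the spherical harmonics of degree at most
$2^{j+b}$. The squares of an orthonormal basis of $S_b$ sum to
$\dim S_b$ by the addition formula, so we may take $m_b=\dim S_b$, which
is of order $2^{(j+b)d}$. On a Sobolev ball of regularity $s$ and radius
$R$, $\norm{f-P_bf}$ is at most a constant times $R\,2^{-(j+b)s}$. For
$s>d/2$ the bound of Corollary \ref{CorNonper} follows in the same way.
This recovers the asymptotic equivalence for random design on spheres
proved by \citet{Kroll}.
\end{example}

\end{document}
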